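\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rest}{\llcorner}

\begin{document}

\title{The Monge problem for distance cost on geodesic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the existence of optimal maps between mutually singular measures on a surface with an arbitrary complete geodesic distance. Nothing is assumed about curvature, smoothness or branching of geodesics. The condition is that the reference measure vanish on every set carrying a strictly cyclically monotone map without fixed points.

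As an application we solve the Monge problem on every closed Alexandrov surface of bounded integral curvature, for an absolutely continuous source and an arbitrary target. We also prove that on a compact geodesic space of any dimension, after an arbitrarily small bi-Lipschitz change of the distance, optimal maps exist for all atomless sources and all targets singular to them. A product of two trees shows that the criterion fails without planarity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,d)$ be a complete separable geodesic space with more than one point, and let $\mu,\nu$ be Borel probability measures with finite first moment. The Monge problem asks for a minimizer of
\[
\int d(x,T(x))\,\mu(dx)
\]
among the Borel maps with $T_\sharp\mu=\nu$. We call it \emph{solvable} if some optimal transference plan is induced by a map. Such a map is in particular a minimizer.

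We first recall what is known. Sudakov \cite{Su} proposed to split the problem in $\R^n$ into problems of lower dimension. Complete proofs for the Euclidean norm and absolutely continuous measures came with \cite{EG,CFM,TW}. Riemannian manifolds were treated in \cite{FM}, crystalline norms and all planar norms in \cite{AKP}, strictly convex norms in \cite{Car}, and general norms in \cite{CDP}.

Bianchini and Cavalletti \cite{BC} moved the question to geodesic spaces. They obtain an optimal map from two hypotheses: geodesics do not branch, and sets of positive measure keep positive measure, for uncountably many times, when they slide along the transport rays. They verify the second one under the measure contraction property. Cavalletti \cite{Ca1,Ca2} later weakened the first one to essential non-branching, under a synthetic lower Ricci bound.

These conditions are only sufficient, and they exclude simple spaces. On a polyhedral surface with one vertex of angle greater than $2\pi$, an open set of geodesics branches at that vertex. In this paper we remove both hypotheses in dimension two and determine exactly what prevents existence.

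\subsection{Overview of the paper}

We say that $X$ is \emph{locally planar} if each point has a neighbourhood homeomorphic to a subset of $\R^2$. This is a purely topological requirement. It holds for surfaces with or without boundary, whatever their Hausdorff dimension.

\begin{definition}
A Borel set $A\subset X$ is \emph{rigid} if there is a Borel map $T:A\to X$ without fixed points such that
\begin{equation}\label{E:rigid}
\sum_{i=1}^n d(x_i,T(x_i))<\sum_{i=1}^n d(x_i,T(x_{i+1})),\qquad x_{n+1}=x_1,
\end{equation}
for all $n\ge2$ and all distinct $x_1,\dots,x_n\in A$.
\end{definition}

A point is rigid. So is a segment in the Euclidean plane, with $T$ a perpendicular translation. These give the two textbook examples in which mass has to split. Our main result says that on a surface there is no other mechanism. As in Monge's original formulation, the two measures are mutually singular.

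\begin{theorem}\label{T:main}
Let $X$ be locally planar and let $\eta$ be a $\sigma$-finite Borel measure on $X$. The following are equivalent.
\begin{enumerate}
\item Every rigid set is $\eta$-negligible.
\item The Monge problem is solvable for every $\mu\ll\eta$ and every $\nu\perp\mu$.
\end{enumerate}
If \textup{(1)} fails, then \textup{(2)} fails for two measures with disjoint compact supports.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We send as much mass as possible through a countable set of points, the \emph{hubs}. At a hub, sources and targets can be matched freely. In what remains, two rays chosen independently are almost surely disjoint, for every optimal plan. This step holds in any geodesic space.
\item A branching produces a triod, and there is little room for disjoint triods in the plane. Hence the remaining rays almost surely do not branch. Non-branching is thus a conclusion rather than a hypothesis.
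\item An atom of the conditional measures on these rays forces a piece of the plan to be unique, and uniqueness produces a rigid set. Without atoms, the two parts of the plan can be realized by a single map.
\end{enumerate}

The criterion can be checked on Alexandrov's surfaces of bounded integral curvature. Their curvature is a signed measure, and the points where geodesics branch may be dense. On these surfaces the target can be arbitrary.

\begin{theorem}\label{T:bic}
Let $X$ be a closed surface of bounded integral curvature. The Monge problem is solvable for every $\mu$ absolutely continuous with respect to the area and for every $\nu$.
\end{theorem}

Hubs also give a statement in all dimensions.

\begin{theorem}\label{T:change}
Let $(X,d)$ be a compact geodesic space and $\ve\in(0,1)$. There is a geodesic distance $d'$ with $(1-\ve)d\le d'\le d$ such that the Monge problem for $d'$ is solvable for every atomless $\mu$ and every $\nu\perp\mu$.
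\end{theorem}

Theorem \ref{T:main} has two limitations, and both are necessary. The condition $\nu\perp\mu$ cannot be dropped (Example \ref{Ex:tree}), and local planarity cannot be dropped even in topological dimension two (Example \ref{Ex:product}). We do not obtain a corresponding criterion for general geodesic spaces.

\subsection{Structure of the paper}

Section \ref{S:prel} collects the tools. Sections \ref{S:hubs}, \ref{S:branch} and \ref{S:reg} carry out the three steps above, and Section \ref{S:sol} completes the proof of Theorem \ref{T:main}. Theorems \ref{T:bic} and \ref{T:change} are proved in Section \ref{S:app}. Section \ref{S:ex} contains the two examples, and an appendix lists the notation.

\section{Preliminaries}\label{S:prel}

\subsection{Disintegration of measures}

Apart from $\eta$, all measures are finite Borel measures on standard Borel spaces. We use probabilistic language for them after normalization. Given a Borel map $q$, we say that $\mu$ is \emph{diffuse over $q$} if almost all its conditional probabilities given $q$ are atomless. This property passes to every measure absolutely continuous with respect to $\mu$. We use the following standard facts on conditional laws, see \cite{Ka}.

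\begin{itemize}
\item[(D1)] If the conditional law of $Y$ given $Z$ has an atom with positive probability, then $Y=\phi(Z)$ with positive probability for some Borel map $\phi$.
\item[(D2)] If $\mu$ is diffuse over $q$, there is a Borel function $U$ which, under $\mu$, is uniform on $[0,1]$ and independent of $q$.
\item[(D3)] For a probability kernel $t\mapsto\nu_t$ there is a Borel map $F$ such that $F(t,\cdot)$ sends the uniform measure on $[0,1]$ to $\nu_t$.
\end{itemize}

We also need a consequence of Kellerer's duality theorem \cite{Ke}, see \cite[Proposition 2.1]{BGMS}.

\begin{theorem}\label{T:kellerer}
Let $B\subset X^n$ be a Borel set which is negligible for every measure whose $n$ marginals equal $\mu$. Then there is a $\mu$-negligible Borel set $N$ such that $B\cap(X\setminus N)^n=\emptyset$.
\end{theorem}

\subsection{Triods}

A \emph{triod} is a union of three arcs which have one common endpoint, the centre, and are otherwise disjoint. The next lemma is the usual proof of Moore's theorem \cite{Mo} on disjoint triods.

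\begin{lemma}\label{L:moore}
The triods of a locally planar space can be divided into countably many classes so that any two triods in one class meet.
\end{lemma}

\begin{proof}
Every triod contains arbitrarily small ones, and countably many planar neighbourhoods cover $X$. So we may work in $\R^2$. Given a triod, choose an open disc $D$ with rational centre and radius which contains the centre of the triod and whose closure misses the three tips. Follow each leg until it first reaches $\partial D$. Enclose the three points obtained in three disjoint closed arcs of $\partial D$ with rational angular endpoints. The disc and the arcs define the class.

Suppose two triods in one class were disjoint. Their truncations, the three arcs, and a triod outside $D$ ending on the three arcs would form a planar graph with a $K_{3,3}$ minor. This is impossible.
\end{proof}

\subsection{Optimal plans and transport rays}

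We refer to \cite[Theorem 5.10]{Vi} for the following facts. A plan concentrated on a $d$-cyclically monotone set is optimal. The optimal cost depends only on $\mu-\nu$. There is a $1$-Lipschitz \emph{potential} $u$ such that all optimal plans are concentrated on the closed partial order
\[
x\preceq y\quad\Longleftrightarrow\quad u(y)-u(x)=d(x,y).
\]
Once $u$ is fixed, we call a plan \emph{admissible} if it is concentrated on $\{x\preceq y\}$. If two measures have an admissible plan, then their optimal plans are exactly the admissible ones. By weak compactness, the existence of an admissible plan passes to decreasing limits of the marginals.

A \emph{ray} $\gamma$ is a geodesic from a source $x(\gamma)$ to a target $y(\gamma)\ne x(\gamma)$ with $x(\gamma)\preceq y(\gamma)$. Along it $u$ increases with unit speed from $a(\gamma)=u(x(\gamma))$ to $b(\gamma)=u(y(\gamma))$. We write $\gamma[s]$ for the point of $\gamma$ at which $u=s$. The ray \emph{crosses} the level $c$ if $a(\gamma)<c<b(\gamma)$. Two rays \emph{agree} if $\gamma[s]=\gamma'[s]$ whenever both sides are defined.

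A \emph{flow} from $\mu$ to $\nu$ is a measure $P$ on rays with $x_\sharp P=\mu$ and $y_\sharp P=\nu$. We write $P_c$ for its restriction to the rays crossing $c$. If $\mu\perp\nu$, no plan charges the diagonal, so by measurable selection every admissible plan comes from a flow.

\section{Transport through hubs}\label{S:hubs}

In this section $X$ need not be locally planar. For $z\in X$ set
\[
R_z=\{(x,y):x\preceq z\preceq y\}.
\]

\begin{definition}
A pair $\mu\perp\nu$ is \emph{free} if it has an admissible plan, and every admissible plan between $\mu$ and $\nu$ vanishes on every $R_z$.
\end{definition}

Let $\pi$ be an admissible plan of a free pair and let $\pi'\le\pi$. Then the marginals of $\pi'$ are free, because $\pi'$ can be replaced inside $\pi$ by any admissible plan with the same marginals.

\begin{proposition}\label{P:split}
If $\mu\perp\nu$, there are points $z_n$ and an optimal plan $\pi_0+\sum_{n\ge1}\pi_n$ such that $\pi_n$ is concentrated on $R_{z_n}$ for $n\ge1$ and the marginals of $\pi_0$ are free.
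\end{proposition}

\begin{proof}
Start from $(\mu_1,\nu_1)=(\mu,\nu)$. Let $s_n$ be the supremum of $\sigma(R_z)$ over $z\in X$ and over the admissible plans $\sigma$ of $(\mu_n,\nu_n)$. Choose $\sigma$ and $z_n$ with $\sigma(R_{z_n})\ge s_n/2$. Put $\pi_n=\sigma\rest R_{z_n}$, and subtract its marginals to obtain $(\mu_{n+1},\nu_{n+1})$. The total mass is finite, so $s_n\to0$.

The marginals decrease to a pair $(\mu_0,\nu_0)$ which has an admissible plan. For any such plan $\pi_0$, the plan $\pi_0+\sum_{k\ge n}\pi_k$ is admissible for $(\mu_n,\nu_n)$. Hence $\pi_0(R_z)\le s_n$ for all $n$ and $z$.
\end{proof}

Call a flow $P$ \emph{sparse} if $P\otimes P$-almost every pair of rays is disjoint.

\begin{proposition}\label{P:sparse}
Every flow between the measures of a free pair is sparse.
\end{proposition}

\begin{proof}
Let $P$ be a probability flow which is not sparse. We construct an admissible plan with the same marginals which charges some $R_z$.

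{\it Step 1.} For two rays that meet, let $s(\gamma,\gamma')$ be the lowest level at which they do. Let $S$ be the Borel set of triples $(\gamma_1,\gamma_2,\gamma_3)$ such that $\gamma_2$ meets both other rays and
\[
s(\gamma_1,\gamma_2)\le s(\gamma_3,\gamma_2).
\]
By Fubini's theorem and symmetry, $P^{\otimes3}(S)>0$. Write $x_i,y_i$ for the endpoints of $\gamma_i$. On $S$, transitivity gives
\[
x_1\preceq y_3,\qquad x_2\preceq y_1,\qquad x_3\preceq y_2 .
\]
Draw a triple with law $P^{\otimes 3}$. If it lies in $S$, use these three pairs, and otherwise use the pairs $(x_i,y_i)$. Giving weight $1/3$ to each pair, we obtain an admissible plan $\sigma$ with the original marginals.

{\it Step 2.} Put $w(\gamma_1,\gamma_3)=P\{\gamma_2:(\gamma_1,\gamma_2,\gamma_3)\in S\}$. This function is positive at almost every point of $S$. So there is a ray $\zeta$ for which
\[
D=\{(\gamma_1,\gamma_3):(\gamma_1,\zeta,\gamma_3)\in S,\ w(\gamma_1,\gamma_3)>0\}
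\]
has positive measure. Let $D_c$ be the part of $D$ where $s(\gamma_1,\zeta)\le c\le s(\gamma_3,\zeta)$. Let $c$ range over the rationals and the atoms of the law of $s(\cdot,\zeta)$. These countably many sets cover almost all of $D$, so one of them has positive measure. On it we have $x_1\preceq\zeta[c]\preceq y_3$. Therefore
\[
\sigma(R_{\zeta[c]})\ge\frac13\int_{D_c}w\,d(P\otimes P)>0.\qedhere
\]
\end{proof}

\section{Branching of the transport rays}\label{S:branch}

In this section and the next, $X$ is locally planar.

\begin{lemma}\label{L:nobranch}
Let $P$ be sparse, and let $(\gamma_1,\dots,\gamma_k)$ be random rays, with any joint law, such that the law of each $\gamma_i$ is absolutely continuous with respect to $P$. Almost surely:
\begin{enumerate}
\item the union $\gamma_1\cup\dots\cup\gamma_k$ contains no triod;
\item if two of the rays meet at a point interior to one of them, they agree.
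\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the joint law. Since $P$ is sparse, the unions of two independent $k$-tuples are almost surely disjoint. So for $Q$-a.e. tuple $\omega$, the tuples whose union meets that of $\omega$ form a negligible set.

Fix a class of Lemma \ref{L:moore}, and let $S$ be the set of tuples whose union contains a triod of that class. If $S$ were not negligible, it would contain a tuple $\omega$ as above. The union of each element of $S$ meets that of $\omega$, so $S$ is negligible after all. This proves (1).

Suppose $\gamma[s_0]=\gamma'[s_0]$ with $a(\gamma)<s_0<b(\gamma)$, and that the two rays differ at a level $s>s_0$. Let $s_1\in[s_0,s)$ be the last level before $s$ at which they coincide. The two arcs between the levels $s_1$ and $s$, and the part of $\gamma$ below $s_1$, form a triod. The case $s<s_0$ is symmetric. So (2) follows from (1).
\end{proof}

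\begin{proposition}\label{P:unique}
Let $(\mu,\nu)$ be free and let $P$ be a flow from $\mu$ to $\nu$. Suppose that almost every ray crosses $c$ and satisfies $\gamma[c]=z(x(\gamma))$, where $z$ is Borel and injective on a set of full $\mu$-measure. Then $(\Id,z)_\sharp\mu$ is the only optimal plan between $\mu$ and $z_\sharp\mu$.
\end{proposition}

\begin{proof}
Any optimal plan is the law of $(x,z(x'))$, where $x$ and $x'$ have law $\mu$ and $x\preceq z(x')$. Draw $\gamma$ and $\gamma'$ from $P$ conditioned on having sources $x$ and $x'$. Let $\sigma$ be a ray that goes from $x$ to $z(x')$ and then follows $\gamma'$. Its law $P'$ is a flow from $\mu$ to $\nu$. By Proposition \ref{P:sparse} the flow $(P+P')/2$ is sparse, so Lemma \ref{L:nobranch} applies to $(\gamma,\gamma',\sigma)$.

The rays $\sigma$ and $\gamma'$ meet at level $c$, so they agree. Hence $u(x)\ge u(x')$ implies $x\in\gamma'$. If $u(x)=u(x')$, this means $x=x'$. If $u(x)>u(x')$, then $x$ is interior to $\gamma'$. In that case $\gamma$ and $\gamma'$ agree, so $z(x)=z(x')$, against injectivity.

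Thus $u(x)\le u(x')$ almost surely, with equality only when $x=x'$. Since $u(x)$ and $u(x')$ have the same law, $x=x'$ almost surely.
\end{proof}

\section{Rigid sets and regularity of the disintegration}\label{S:reg}

\subsection{Rigid sets and uniqueness}

The first lemma is an instance of the known link between uniqueness of a plan and absence of cycles, see \cite{BCar}. The second is a converse, and it uses planarity.

\begin{lemma}\label{L:torigid}
In the situation of Proposition \ref{P:unique}, $\mu$ is concentrated on a rigid set.
\end{lemma}

\begin{proof}
Work in a Borel set of full measure on which $z$ is injective, $x\preceq z(x)$ and $z(x)\ne x$. Let $B_n$ be the set of $n$-tuples of distinct points with $x_i\preceq z(x_{i+1})$ for all $i$, cyclically. Suppose a measure $\kappa$ with all marginals $\mu$ charges $B_n$. Then
\[
(\Id,z)_\sharp\mu+\frac1n\sum_{i=1}^n\Big[(x_i,z(x_{i+1}))_\sharp(\kappa\rest B_n)-(x_i,z(x_i))_\sharp(\kappa\rest B_n)\Big]
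\]
is a second admissible plan between $\mu$ and $z_\sharp\mu$, which is impossible.

By Theorem \ref{T:kellerer} there is a Borel set $A$ of full measure such that $A^n\cap B_n=\emptyset$ for all $n\ge2$. For distinct points of $A$ we then have
\[
\sum_i d(x_i,z(x_{i+1}))>\sum_i\big(u(z(x_{i+1}))-u(x_i)\big)=\sum_i d(x_i,z(x_i)).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:fromrigid}
Suppose $\eta$ is atomless and charges a rigid set. Then there are a compact set $A$ with $0<\eta(A)<\infty$, a $1$-Lipschitz function $u$, levels $c'<c$, and a continuous family of rays $\gamma_x$ with sources $x\in A$, all crossing $c'$ and $c$, with the following properties. For $z(x)=\gamma_x[c]$:
\begin{enumerate}
\item the sets $\{w:x\preceq w\preceq z(x)\}$, $x\in A$, are pairwise disjoint;
\item $(\Id,z)_\sharp(\eta\rest A)$ is the only optimal plan between its marginals.
\end{enumerate}
\end{lemma}

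\begin{proof}
Let $T$ be as in \eqref{E:rigid}. By Lusin's theorem, $T$ is continuous on a compact set $A$ of finite positive measure. Its graph is cyclically monotone, so it induces an optimal plan. Let $u$ be a potential. After shrinking $A$, we have a continuous family of rays $\gamma_x$ from $x$ to $T(x)$ crossing two fixed levels $c'<c$. Put $\mu=\eta\rest A$. Note that $\mu\perp T_\sharp\mu$.

Write $x\to x'$ if $x\preceq T(x')$. A closed chain of $n\ge2$ distinct points for this relation would give equality in \eqref{E:rigid}. So every closed chain is constant. In particular, for each $w$ there is at most one $x\in A$ with $x\preceq w\preceq T(x)$. This gives (1), and shows that $T$ and $z$ are injective.

By Proposition \ref{P:unique}, it remains to prove that $(\mu,T_\sharp\mu)$ is free. An admissible plan is the law of $(x_0,T(x_1))$, where $(x_n)$ is a stationary Markov chain with law $\mu$ and $x_n\to x_{n+1}$. Suppose the plan charges $R_w$, and put $V_n=\{x_n\preceq w\preceq T(x_{n+1})\}$. By Poincar\'e recurrence, almost surely on $V_0$ infinitely many $V_n$ occur.

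If $V_0$ and $V_n$ occur, then $x_1\to\dots\to x_n\to x_1$ is a closed chain, so it is constant. Therefore, almost surely on $V_0$, all $x_n$ with $n\ge1$ coincide and $x_1\preceq w\preceq T(x_1)$. At most one point has this property, and $\mu$ is atomless. This is a contradiction.
\end{proof}

\subsection{The quotient map}

\begin{proposition}\label{P:quotient}
Let $(\mu,\nu)$ be free, let $\mu$ vanish on rigid sets, and let $P$ be a flow from $\mu$ to $\nu$. There are Borel maps $q:X\to X$ and $h_c:X\to X$, $c\in\Q$, such that $\mu$ is diffuse over $q$ and
\[
\gamma[c]=h_c\big(q(x(\gamma))\big)\qquad\text{for $P_c$-a.e. }\gamma .
\]
\end{proposition}

\begin{proof}
The flow $P$ is sparse by Proposition \ref{P:sparse}.

{\it Step 1. Under $P_c$, the conditional law of $x(\gamma)$ given $\gamma[c]$ is atomless.}
Otherwise (D1) gives a nonzero restriction $P'$ of $P_c$ on which $x(\gamma)=\phi(\gamma[c])$. Draw three rays from $P'$, independently given their common source.

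If their points at level $c$ are distinct, their union contains a triod. Indeed, consider the highest level below $c$ at which two of them meet. If it is the level of the source, the three rays form a triod. If it is higher, the two outgoing arcs and an incoming one do.

By Lemma \ref{L:nobranch}, the law of $\gamma[c]$ given $x(\gamma)$ under $P'$ is therefore carried by at most two points. By (D1) again, $\gamma[c]=z(x(\gamma))$ on a nonzero restriction $P''$ of $P'$. The map $z$ is injective on $\{\phi\circ z=\Id\}$, and the marginals of $P''$ are free. By Lemma \ref{L:torigid}, $\mu$ charges a rigid set, which is a contradiction.

{\it Step 2. Let $\gamma,\gamma'$ be random rays with laws absolutely continuous with respect to $P$. Almost surely, if they have the same source, they agree.}
We may assume that $\gamma$ crosses a fixed $c\in\Q$. Two rays drawn from $P_c$, independently given their point at level $c$, agree by Lemma \ref{L:nobranch}. If they start at the same level, they have the same source. So by Step 1 the law of the starting level given $\gamma[c]$ is atomless under $P_c$.

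Now draw $\zeta$ from $P_c$ conditioned on $\zeta[c]=\gamma[c]$. For almost every $(\gamma,\gamma')$, the event $a(\zeta)<a(\gamma)$ has positive conditional probability. On this event $\zeta$ agrees with $\gamma$, so $x(\gamma)$ is interior to $\zeta$. If $\gamma'$ has the same source as $\gamma$, it also agrees with $\zeta$, by Lemma \ref{L:nobranch}. Then $\gamma$ and $\gamma'$ share an initial arc, and so they agree.

{\it Step 3. Definition of $q$.}
By Step 2 there are Borel maps $z_c$ with $\gamma[c]=z_c(x(\gamma))$ for $P_c$-a.e. $\gamma$. By Step 1, $\mu_c=x_\sharp P_c$ is diffuse over $z_c$. Enumerate $\Q$. For $\mu$-a.e. $x$ there is a first rational $c(x)$ at which the density of $\mu_c$ with respect to $\mu$ is positive at $x$. Set
\[
q(x)=z_{c(x)}(x).
\]
The value $q(x)$ determines $c(x)=u(q(x))$. On $\{c(x)=c\}$ we have $\mu\ll\mu_c$. Hence $\mu$ is diffuse over $q$.

{\it Step 4. Definition of $h_c$.}
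Draw $\gamma,\gamma'$ from $P_c$, independently given the common value of $q$ at their sources $x,x'$. Let $c_0=c(x)=c(x')$. Draw $\zeta,\zeta'$ from $P_{c_0}$ conditioned on having sources $x,x'$. All four laws are absolutely continuous with respect to $P$.

By Step 2, $\gamma$ agrees with $\zeta$ and $\gamma'$ agrees with $\zeta'$. The rays $\zeta,\zeta'$ agree because they meet at the interior point $q(x)$. All four rays cross each level between $\max\{u(x),u(x')\}$ and $\min\{c,c_0\}$. So $\gamma$ and $\gamma'$ meet at an interior point, and they agree. Thus $\gamma[c]$ is almost surely a function of $q(x)$.
\end{proof}

\section{Construction of the optimal map}\label{S:sol}

The next lemma holds in any geodesic space. Its first step is a conditional form of the purification theorem of Dvoretzky, Wald and Wolfowitz \cite{DWW}, proved by the extreme point method of Lindenstrauss \cite{Li}.

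\begin{lemma}\label{L:purify}
Let $\pi=\sum_i\pi_i$ be an admissible plan between $\mu$ and $\nu$, written as a countable sum. Suppose $\mu$ is diffuse over $q$, and there are Borel maps $h_i$ with
\[
x\preceq h_i(q(x))\preceq y\qquad\text{for $\pi_i$-a.e. }(x,y).
\]
Then the Monge problem is solvable.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $f_i\mu$ be the first marginal of $\pi_i$. Consider the sequences $(g_i)$ in $L^\infty(\mu)$ such that
\[
0\le g_i\le \mathbf 1_{\{f_i>0\}},\qquad \sum_i g_i\le1,\qquad q_\sharp(g_i\mu)=q_\sharp(f_i\mu).
\]
They form a nonempty convex set, compact in the product of the weak$^*$ topologies. Integration shows that $\sum_ig_i=1$ for each of them.

Let $(g_i)$ be an extreme point, and suppose that the $g_i$ are not all indicator functions. Then there are $i\ne j$, $\ve>0$ and a set $D$ of positive measure on which $g_i,g_j\ge\ve$. By (D2) for $\mu\rest D$, there is a function $s$ with $|s|=\mathbf 1_D$ and $q_\sharp(s\mu)=0$. Replacing $(g_i,g_j)$ by $(g_i\pm\ve s,g_j\mp\ve s)$ contradicts extremality. Hence $g_i=\mathbf 1_{E_i}$, where the sets $E_i\subset\{f_i>0\}$ partition $X$ up to a negligible set.

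{\it Step 2.} Let $\nu_{i,t}$ be the law of $y$ given $q(x)=t$ under $\pi_i$. Take $F_i$ from (D3) for this kernel, and $U_i$ from (D2) for $\mu\rest E_i$. Define
\[
T(x)=F_i(q(x),U_i(x)),\qquad x\in E_i .
\]
Since $q_\sharp(\mu\rest E_i)=q_\sharp(f_i\mu)$, the map $T$ sends $\mu\rest E_i$ to the second marginal of $\pi_i$. Moreover $x\preceq h_i(q(x))\preceq T(x)$ almost everywhere on $E_i$. So $T$ induces an admissible plan between $\mu$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume (1), and let $\mu\ll\eta$ and $\nu\perp\mu$. Points are rigid, so $\mu$ is atomless. Take the plan of Proposition \ref{P:split}. Let $\mu_0$ be the first marginal of $\pi_0$, lift $\pi_0$ to a flow $P$, and apply Proposition \ref{P:quotient}.

On the set where $d\mu_0/d\mu=0$, redefine $q$ to be a single new value. On the complement we have $\mu\ll\mu_0$. So $\mu$ is diffuse over $q$. Split $P$ according to the first rational $c$ that a ray crosses. The resulting pieces of $\pi_0$ satisfy the hypothesis of Lemma \ref{L:purify} with the maps $h_c$. The plans $\pi_n$, $n\ge1$, satisfy it with the constant maps $z_n$. This proves (2).

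Assume now that (1) fails. If $\eta$ has an atom, no map sends it to a measure charging two other points. Otherwise use Lemma \ref{L:fromrigid}. Let $\mu$ be the normalized restriction of $\eta$ to $A$, and set
\[
z'(x)=\gamma_x[c'],\qquad \nu=\tfrac12\big(z_\sharp\mu+z'_\sharp\mu\big).
\]
The supports of $\mu$ and $\nu$ are compact and disjoint, and the pair has an admissible plan.

Suppose $S$ induces an optimal plan. Compose it with the map that sends $z'(x)$ to $z(x)$ and fixes $z(A)$. The result is admissible from $\mu$ to $z_\sharp\mu$, so it equals $z$ almost everywhere. Thus $S(x)\in\{z(x),z'(x)\}$. For $E=\{S=z\}$ we get $z_\sharp(\mu\rest E)=\frac12z_\sharp\mu$. Since $z$ is injective, $\mathbf 1_E=\frac12$ almost everywhere, which is absurd.
\end{proof}

\section{Applications}\label{S:app}

\subsection{Surfaces of bounded integral curvature}

Let $X$ be a closed surface with a geodesic distance $d$ of bounded integral curvature. We use two results of the classical theory \cite{AZ,Re}.
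\begin{itemize}
\item The distance $d$ is a uniform limit of smooth Riemannian distances $d_n$ on $X$ whose curvatures $K_n$ and areas $\eta_n$ satisfy $\int|K_n|\,d\eta_n\le\Lambda<\infty$. This property can be taken as the definition.
\item The measures $\eta_n$ converge weakly to the area $\eta$ of $X$, which is finite and atomless.
\end{itemize}

The following estimate replaces the measure contraction property. As in \cite[Section 9]{BC}, we prove it for atomic targets and pass to the limit. Let $e_t(\gamma)$ be the point of a geodesic $\gamma$ at distance $t$ from its source.

\begin{lemma}\label{L:contract}
Let $A,Z$ be disjoint compact sets and let $\beta$ be a measure on $Z$ of mass $\eta(A)>0$. There is a measure $P$ on geodesics whose endpoints form an optimal plan between $\eta\rest A$ and $\beta$, with the following property. For $0<t<\operatorname{dist}(A,Z)/4$ there is $P^t\le P$ of mass at least $\eta(A)-Ct$ such that
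\[
(e_t)_\sharp P^t\le2\eta .
\]
The constant $C$ depends only on $\Lambda$ and the diameter.
\end{lemma}

\begin{proof}
{\it Step 1.} Consider a smooth metric of diameter at most $D$ with $\int|K|\le\Lambda$. Take a source of density at most $1$, and a target carried by finitely many points $y_i$ at distance at least $2t$ from the support of the source.

By duality there are numbers $\lambda_i$ such that an optimal plan sends $x$ to $y_i$ only if $x\in W_i$, the set where $d(\cdot,y_i)-\lambda_i=\min_j(d(\cdot,y_j)-\lambda_j)$. Each $W_i$ is star-shaped about $y_i$.

For $i\ne j$ the set $W_i\cap W_j$ is negligible. Indeed, the gradients of the two distance functions coincide at almost every point $x$ of it. Then one of $y_i,y_j$ lies on a shortest path from $x$ to the other. So the shortest path between $y_i$ and $y_j$ is unique, and $x$ lies on its prolongation.

In polar coordinates about $y_i$, the set $W_i$ is $\{r<r_i(\theta)\}$ up to a negligible set. The area element is $J\,dr\,d\theta$, with $J(0,\theta)=0$ and $\partial_r^2J=-KJ$. Put
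\[
k_i(\theta)=\int_0^{r_i(\theta)}|K|J\,dr,\qquad\text{so that}\qquad\sum_i\int k_i\,d\theta\le\Lambda .
\]
The oscillation of $\partial_rJ$ along a radius is at most $k_i(\theta)$. The mean value theorem on $[0,r-t]$ and on $[r-t,r]$ gives, for $2t\le r<r_i(\theta)$,
\[
J(r,\theta)\le\frac r{r-t}J(r-t,\theta)+t\,k_i(\theta)\le2J(r-t,\theta)+t\,k_i(\theta).
\]
Multiply the source by $(1-tk_i/J)^+$ on $W_i$. This removes mass at most $tD\Lambda$. The image of the remainder under $r\mapsto r-t$ has density at most $2$.

{\it Step 2.} By a diagonal argument, choose $\alpha_n\le\eta_n$ converging weakly to $\eta\rest A$ and supported in neighbourhoods shrinking to $A$. Choose $\beta_n$ finitely supported in $Z$, with the mass of $\alpha_n$, converging weakly to $\beta$. Let $P_n$ be optimal between them for $d_n$, viewed as a measure on constant speed curves $[0,1]\to X$.

Since $d_n\to d$ uniformly, these curves lie in a compact subset of $C([0,1],X)$. A subsequence of $P_n$ converges to a measure $P$ on $d$-geodesics whose endpoints form an optimal plan. For fixed $t$, Step 1 gives $P^t_n\le P_n$ for large $n$. Any limit point $P^t$ has the required properties.
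\end{proof}

\begin{lemma}\label{L:bicrigid}
Rigid sets have zero area.
\end{lemma}

\begin{proof}
Otherwise take $A$ and $z$ from Lemma \ref{L:fromrigid}, and apply Lemma \ref{L:contract} with $\beta=z_\sharp(\eta\rest A)$. By uniqueness, $P$-a.e. geodesic goes from some $x\in A$ to $z(x)$. So for all small $t>0$ the compact set
\[
\{w:\ x\preceq w\preceq z(x)\text{ and }d(x,w)=t\text{ for some }x\in A\}
\]
has positive area. By Lemma \ref{L:fromrigid}(1) these uncountably many sets are pairwise disjoint, which is impossible. This counting argument is the one used in \cite{BC} for the initial points of rays.
\end{proof}

Theorem \ref{T:main} now gives Theorem \ref{T:bic} when $\nu\perp\mu$. In general the common mass has to be set in motion. Say that a Borel set $E$ is \emph{good} for $(\mu,\nu)$ if the restriction of some optimal plan to $E\times X$ is induced by a map.

\begin{lemma}\label{L:good}
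Let $\mu\ne\nu$ have the same mass, with $\mu\ll\eta$. Then some good set has positive $\mu$-measure.
\end{lemma}

\begin{proof}
Let $\pi_1$ be optimal between $\mu_1=(\mu-\nu)^+$ and $\nu_1=(\nu-\mu)^+$. Then $(\Id,\Id)_\sharp(\mu\wedge\nu)+\pi_1$ is optimal between $\mu$ and $\nu$. Let $u$ be a potential.

As $\mu_1\perp\nu_1$, there are disjoint compact sets $A,Z$ with $\eta(A)>0=\nu_1(A)$, a number $\ve>0$, and a plan $\pi'\le\pi_1$ on $A\times Z$ with first marginal $\ve\eta\rest A$. We replace $\pi'$ by the plan of the flow $\ve P$ with the same marginals, where $P$ comes from Lemma \ref{L:contract}.

The measure $(e_t)_\sharp P^t$ lives in the closed $t$-neighbourhood $N_t$ of $A$. So it gives $A$ mass at least $\eta(A)-Ct-2\eta(N_t\setminus A)$, which is positive for $t\le2\tau$ if $\tau$ is small. It follows that the restriction to $A$ of
\[
\omega=\ve\int_\tau^{2\tau}(e_t)_\sharp P\,dt
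\]
is not singular with respect to $\eta$. On $A$ the measures $\mu$ and $\eta$ are equivalent. So there are $\delta\in(0,\tau)$ and a Borel set $E\subset A$ with $\mu(E)>0$ and $\omega\rest E\ge\delta\mu\rest E$. Shrinking $E$, we may assume that $u$ oscillates by at most $\delta$ on it.

Consider the measure
\[
\frac\ve\delta\,\mathbf 1_E(e_t(\gamma))\,P(d\gamma)\,dt,\qquad t\in[\tau,2\tau].
\]
A ray spends time at most $\delta$ in $E$, so the $\gamma$-marginal is at most $\ve P$. The law of $x'=e_t(\gamma)$ is at least $\mu\rest E$. Multiplying by a function of $x'$ with values in $[0,1]$, we make this law equal to $(\mu\wedge\nu)\rest E$.

With these weights, replace the pairs $(x(\gamma),y(\gamma))$ and $(x',x')$ in the plan by $(x(\gamma),x')$ and $(x',y(\gamma))$. The new plan is optimal. We have $x(\gamma)\notin E$, because $u(x')-u(x(\gamma))\ge\tau>\delta$. So the new plan sends all of $\mu\rest E$ to a measure absolutely continuous with respect to $\nu_1$, hence singular with respect to $\mu\rest E$. By Theorem \ref{T:main} and Lemma \ref{L:bicrigid}, this part can be replaced by a map.
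\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bic}]
Fix a potential and start from $(\mu_1,\nu_1)=(\mu,\nu)$. Choose a set $E_n$, good for $(\mu_n,\nu_n)$ and disjoint from the previous ones, whose $\mu_n$-measure is at least half the supremum over good sets. Subtract $\mu_n\rest E_n$ and its image under the corresponding map to obtain $(\mu_{n+1},\nu_{n+1})$.

The limit pair $(\mu_\infty,\nu_\infty)$ has an admissible plan. A subset of $X\setminus\bigcup_nE_n$ which is good for this pair is good for every $(\mu_n,\nu_n)$. Since $\mu(E_n)\to0$, such a set is negligible. By Lemma \ref{L:good}, $\mu_\infty=\nu_\infty$. The maps on the sets $E_n$, together with the identity elsewhere, induce an admissible plan.
\end{proof}

\subsection{Small changes of the distance}

\begin{proof}[Proof of Theorem \ref{T:change}]
Choose finite unions of geodesic segments $\emptyset=\Gamma_0\subset\Gamma_1\subset\cdots$ such that $\Gamma_k$ contains a geodesic between any two points of a finite $4^{-k}$-net. Let $H$ be a countable set which is dense in each of these segments.

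Put $w=1-2^{-k}\ve$ on $\Gamma_k\setminus\Gamma_{k-1}$, and $w=1$ elsewhere. This function is lower semicontinuous. Let $d'(x,y)$ be the infimum of $\int w\,ds$ over curves from $x$ to $y$. It is attained by an injective curve, by compactness and lower semicontinuity. So $d'$ is geodesic, and $(1-\ve)d\le d'\le d$.

Let $x\ne y$ and let $\gamma$ be a minimizer. For large $k$,
\[
d'(x,y)\le(1-2^{-k}\ve)\,d(x,y)+4^{1-k}<d(x,y).
\]
So $\gamma$ meets some $\Gamma_k$ in a set of positive length. Take the least such $k$. There are a segment $e\subset\Gamma_k$ and distinct points $p,p'\in\gamma\cap e$, so close that the arcs of $\gamma$ and of $e$ between them avoid $\Gamma_{k-1}$.

Off $\Gamma_{k-1}$ we have $w\ge1-2^{-k}\ve$, with equality on the $d$-geodesic $e$. Hence replacing the arc of $\gamma$ by that of $e$ gives another minimizer. It passes through a point of $H$.

If $\nu\perp\mu$, every optimal plan for $d'$ is therefore concentrated on $\bigcup_{z\in H}R_z$. For atomless $\mu$, Lemma \ref{L:purify} applies with $q$ constant.
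\end{proof}

\section{Examples}\label{S:ex}

Let $\mathbb T$ be the completion of the rooted binary tree whose edges of generation $k\ge1$ have length $2^{-k}$. Its ends form a Cantor set $C$, at distance $1$ from the root $o$. Every nonconstant geodesic issuing from an end passes through one of the countably many vertices.

We use the following consequence of \eqref{E:rigid} with $n=2$: for distinct $x,x'$ in a rigid set, no geodesic from $x$ to $T(x)$ meets a geodesic from $x'$ to $T(x')$.

\begin{example}[The measures must be mutually singular]\label{Ex:tree}
The tree $\mathbb T$ embeds in the plane, and the rigid subsets of $C$ are countable. So an atomless probability $\mu$ on $C$ vanishes on rigid sets. Let $\nu=\frac12(\mu+\delta_o)$. The function $-d(\cdot,o)$ is a potential, and distinct ends are not comparable for its order. The only optimal plan leaves half of the mass of each point in place and sends the other half to $o$.
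\end{example}

\begin{example}[Planarity is needed]\label{Ex:product}
Let $X=\mathbb T\times\mathbb T$ with the sum of the two distances. We construct a probability $\mu$ on $C\times C$ such that:
\begin{itemize}
\item[(a)] $\mu$ is diffuse over each of the coordinates $x_1,x_2$;
\item[(b)] no Borel set $E$ has conditional probability $\frac12$ both given $x_1$ and given $x_2$.
\end{itemize}
The measure is extremal among those with its marginals. Extremal measures that are not carried by graphs go back to Losert \cite{Lo}. We give a direct construction.

{\it The measure.} Let $\xi,n_1,n_2,\dots$ be independent, with $\xi$ uniform on $[0,1]$ and $n_k$ uniform on $\{1,\dots,4^k\}$. Consider the cylinders $\{\xi\in I,\ n_1=j_1,\dots,n_l=j_l\}$, where $I$ is a dyadic interval and $l\ge0$. List their indicator functions as $\phi_1,\phi_2,\dots$, with repetitions allowed, so that $\phi_k$ depends only on $\xi,n_1,\dots,n_{k-1}$. Put
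\[
m_k=n_k+\phi_k,\qquad\Omega=\{2\le m_k\le4^k\text{ for all }k\}.
\]
Given $\xi,n_1,\dots,n_{k-1}$, each value in $\{2,\dots,4^k\}$ is taken by $m_k$ with probability $4^{-k}$. So $\Omega$ has positive probability, and conditionally on $\Omega$ the variable $\xi$ is uniform and independent of $(m_k)$.

Identify $\prod_k\{1,\dots,4^k\}$ with $C$ by a homeomorphism. Let $\mu$ be the law, conditional on $\Omega$, of $x=(x_1,x_2)=((n_k),(m_k))$.

The point $x$ determines all $\phi_k=m_k-n_k$, and hence $\xi$. The law of $\xi$ given either coordinate is absolutely continuous. This proves (a). If $E$ were as in (b), then $\mathbf 1_E-\frac12$ would be orthogonal on $\Omega$ to every $n_k$ and every $m_k$, hence to every $\phi_k$. It would then vanish almost everywhere, which is absurd. This proves (b).

{\it Rigid sets are negligible.} Let $A\subset C\times C$ be rigid and $x\in A$. Since $T(x)\ne x$, some geodesic from $x$ to $T(x)$ passes through a point $(x_1,v)$ or $(v,x_2)$, where $v$ is a vertex. Hence $A$ is a countable union of Borel sets on each of which one coordinate is injective. By (a), $\mu(A)=0$.

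{\it The transport problem.} Let $\nu$ be the average of the laws of $(x_1,o)$ and $(o,x_2)$. Each $x\in C\times C$ is at distance $1$ from $(C\times\{o\})\cup(\{o\}\times C)$, and these two points are its only nearest points in that set. So an optimal map would send $x$ to $(x_1,o)$ on some set $E$, and to $(o,x_2)$ off $E$. The condition $T_\sharp\mu=\nu$ then contradicts (b).
\end{example}

\appendix
\section{Notation}

\begin{tabbing}
\hspace{3.2cm}\=\kill
$u$, $\preceq$ \> potential and the order it induces\\
$x(\gamma)$, $y(\gamma)$ \> source and target of a ray\\
$a(\gamma)$, $b(\gamma)$ \> values of $u$ at the source and at the target\\
$\gamma[s]$ \> point of $\gamma$ at level $s$\\
$e_t(\gamma)$ \> point of $\gamma$ at distance $t$ from the source\\
$P$, $P_c$ \> a flow, and its restriction to the rays crossing $c$\\
$R_z$ \> pairs $(x,y)$ with $x\preceq z\preceq y$\\
$q$, $h_c$ \> the maps of Proposition \ref{P:quotient}\\
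$\mu\rest A$, $T_\sharp\mu$ \> restriction and push forward
\end{tabbing}

\end{document}
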